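\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{problemA}[thmA]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}_E}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\iii}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Asymptotic symmetry without $\ell_p$ spreading models]{Asymptotically symmetric spaces without $\ell_p$ or $c_0$ spreading models}
\author{Claude}
\date{Autonomous unpublished manuscript}

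\begin{abstract}
We construct a uniformly convex Banach space that has an equivalent $(1+\e)$-asymptotically symmetric norm for every $\e>0$, and whose spreading models are all equivalent to one symmetric basis, the span of which contains no $\ell_p$ or $c_0$. This answers a question of Kutzarova and Motakis with the best possible constant. It also settles the unique spreading model problem of Argyros for reflexive spaces. More generally, a boundedly complete symmetric basis is the unique spreading model of a reflexive space if and only if it is submultiplicative.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic symmetry, studied by Junge, Kutzarova, and Odell in \cite{JKO}, is an isomorphic counterpart of stability. An infinite dimensional Banach space is \emph{$C$-asymptotically symmetric} if, for all bounded sequences $(x^{(1)}_j)_j,\ldots,(x^{(n)}_j)_j$ in it and all permutations $\pi$ of $\{1,\ldots,n\}$,
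\[\lim_{j_1}\cdots\lim_{j_n}\Big\|\sum_{i=1}^nx^{(i)}_{j_i}\Big\|\leq C\lim_{j_1}\cdots\lim_{j_n}\Big\|\sum_{i=1}^nx^{(\pi(i))}_{j_i}\Big\|\]
whenever both sides exist. For $C=1$ the space is stable, so it contains some $\ell_p$ by the theorem of Krivine and Maurey \cite{KrM}. Much less survives for larger $C$. Kutzarova and Motakis \cite{KM} found a reflexive $4$-asymptotically symmetric space with no asymptotic-$\ell_p$ or asymptotic-$c_0$ subspace, and a space of Argyros and Motakis \cite{AM} is another asymptotically symmetric space with no such subspace. Both examples have $\ell_1$ spreading models, and the following was left open.

\begin{problemA}[\cite{KM}]\label{pA}
Must an asymptotically symmetric space have a spreading model equivalent to the unit vector basis of $c_0$ or of some $\ell_p$?
\end{problemA}

We recall the terminology. An array $(x^{(i)}_j)_j$, $i\in\N$, generates the \emph{asymptotic model} $(z_i)_i$ if $\|\sum_{i=1}^na_iz_i\|=\lim_{j_1}\cdots\lim_{j_n}\|\sum_{i=1}^na_ix^{(i)}_{j_i}\|$ for all $n$ and all scalars \cite{HO}. When all rows coincide, $(z_i)_i$ is a \emph{spreading model}. We always take the rows to be normalized and weakly null. In a reflexive space this covers all normalized basic sequences. A space has a \emph{unique spreading model} if it has exactly one up to equivalence.

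Spaces with no $\ell_p$ or $c_0$ spreading model go back to Odell and Schlumprecht \cite{OS1}. Argyros asked whether uniqueness rules out this behavior (see \cite{AOST} and \cite[Problem 4]{DLT}). Dilworth, Odell, and Sar\i\ \cite{DOS} observed that some non-reflexive Lorentz spaces have a unique spreading model other than $\ell_p$ or $c_0$. They posed the reflexive case in the following form.

\begin{problemA}[{\cite[Problem 1.6]{DOS}}]\label{pB}
Suppose that a reflexive space has only one spreading model, or only countably many, up to equivalence. Is one of them equivalent to the unit vector basis of $c_0$ or of some $\ell_p$?
\end{problemA}

Positive answers under additional assumptions appear in \cite{AOST} and \cite{DOS}. We solve both problems in the negative with one space.

\begin{thmA}\label{tC}
There is a Banach space $Z$ with a $1$-unconditional basis and the following properties.
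\begin{itemize}
\item[(i)] For every $\e>0$, $Z$ has an equivalent norm that is uniformly convex and $(1+\e)$-asymptotically symmetric.
\item[(ii)] $Z$ has a unique spreading model, and the closed span of this model contains neither $c_0$ nor any $\ell_p$, $1\leq p<\infty$.
\end{itemize}
\end{thmA}

By \cite{KrM} one cannot take $\e=0$, so the constant is optimal. The space $Z$ comes from a general construction with a prescribed asymptotic structure. For scalar sequences we write $u_1\oplus\cdots\oplus u_n$ for a sum of disjointly supported copies of $u_1,\ldots,u_n$, and $a\otimes u=\bigoplus_ia_iu$.

\begin{thmA}\label{tD}
Let $E$ have a normalized, $1$-symmetric, boundedly complete basis that is not equivalent to the basis of $\ell_1$. There is a reflexive space $\X$ with a $1$-unconditional basis and the following properties.
\begin{itemize}
\item[(i)] For every $\e>0$, $\X$ has an equivalent $(1+\e)$-asymptotically symmetric norm.
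\item[(ii)] For every asymptotic model $(z_i)_i$ of $\X$ there are non-zero $u_i\in E$ so that, for all $n$ and all scalars,
\[\frac14\Big\|\bigoplus_{i=1}^na_iu_i\Big\|_E\leq\Big\|\sum_{i=1}^na_iz_i\Big\|\leq3\Big\|\bigoplus_{i=1}^na_iu_i\Big\|_E.\]
For a spreading model the $u_i$ can be taken equal.
\item[(iii)] Every infinite dimensional subspace of $\X$ has a spreading model equivalent to the basis of $E$.
\end{itemize}
\end{thmA}

Call a symmetric basis of a space $E$ \emph{submultiplicative} if there is $C$ with $\|a\otimes u\|_E\leq C\|a\|_E\|u\|_E$ for all finitely supported $a$ and $u$. We deduce that a boundedly complete symmetric basis is the unique spreading model of a reflexive space exactly when it is submultiplicative (Corollary \ref{char}). For example, the Lorentz space $\ell_{2,1}$ already solves Problems \ref{pA} and \ref{pB}. For another choice of $E$, not even the iterated spreading models of $\X$ contain $\ell_p$ or $c_0$ (Proposition \ref{iterated}).

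The norm of $\X$ is defined by saturation under constraints, a method that originates in \cite{OS1,OS2} and was developed in \cite{ABM}. Our main tool is the \emph{profile} of a block sequence. It is modeled on the quantified $\alpha$-index of \cite{KM}, but it is a sequence of numbers, and it determines a vector of $E$. We prove an exact, commutative formula for the profile of a convolution in the sense of \cite{KrM}. We also borrow a device from \cite[Section 2]{AOST}, where the first $m$ layers of a norm act only on the coordinates beyond $m$, and Proposition \ref{single}(ii) is a relative of Lemma 2.3 of that paper.

Section \ref{defsec} contains the definition of $\X$. In Section \ref{propsec} we prove Theorem \ref{tD} and characterize unique spreading models. In Section \ref{ucsec} we interpolate with $\ell_2$ and prove Theorem \ref{tC}.

\section{Definition of the space $\X$}\label{defsec}

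Fix $E$ as in Theorem \ref{tD} and regard it as a space of real sequences. Here $1$-symmetric means that permutations and changes of sign are isometries.

\subsection{Preliminaries}
The letters $A$ and $I$ denote finite non-empty intervals of $\N$. We write $I<I'$ if $\max I<\min I'$, and we use $m<I$ and $s\leq A$ in the same way. For $x,y\in c_{00}$, $x<y$ means $\supp x<\supp y$, with $\max\emptyset=0$ and $\min\emptyset=\infty$. The restriction of $x$ to $I$ is $Ix$. A \emph{lattice seminorm} is a seminorm $p$ such that $|x|\leq|y|$ implies $p(x)\leq p(y)$.

For non-negative sequences $b=(b_r)_{r\geq1}$ and $b'=(b'_r)_{r\geq1}$ we put $b_0=b'_0=0$ and
\[(b\boxplus b')_r=\max_{0\leq i\leq r}(b_i+b'_{r-i}).\]
This operation is commutative and associative. For $u\in c_0$ let $u^*$ be the non-increasing rearrangement of $|u|$, and let $K(u)$ be the sequence $K_r(u)=\sum_{i\leq r}u^*_i$. Then $K(u\oplus v)=K(u)\boxplus K(v)$.

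Set $\delta_s=\|\one_{[1,s]}\|_E/s$, which equals $1/\|\one_{[1,s]}\|_{E^*}$ by \cite[Proposition 3.a.6]{LT1}. Since $E$ is not $\ell_1$, $\delta_s$ decreases to zero. For a non-negative sequence $b$ define
\[\Phi(b)=\frac12\sup\Big\{\sum_r\lambda_rb_r:\ 0\leq\lambda\in c_{00},\ \Big\|\sum_r\lambda_r\one_{[1,r]}\Big\|_{E^*}\leq1\Big\},\]
and for $S\subset\N$ put $\Phi_S(b)=\Phi(\one_Sb)$. These functions are monotone, subadditive, and positively homogeneous.

\begin{lem}\label{phi}
\begin{itemize}
\item[(i)] $\Phi(K(u))=\|u\|_E/2$ for $u\in E$, and $\Phi(b)\geq b_1/2$ for all $b$.
\item[(ii)] $\Phi_{[s,\infty)}(\one)\leq\delta_s/2\leq1/2$, where $\one$ is the constant sequence.
\item[(iii)] Let $b$ be non-decreasing and subadditive with $\Phi(b)<\infty$. Then there is $u\in E$ with $K(u)/2\leq b\leq K(u)$, and $\lim_s\Phi_{[s,\infty)}(b)=0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\sum_r\lambda_rK_r(u)=\langle u^*,\sum_r\lambda_r\one_{[1,r]}\rangle$, and every non-negative, non-increasing, finitely supported functional has the form $\sum_r\lambda_r\one_{[1,r]}$. This gives the first part of (i), and $\lambda=(1,0,0,\ldots)$ gives the second. If $\lambda$ is supported in $[s,\infty)$, then $\sum_r\lambda_r\one_{[1,r]}\geq(\sum_r\lambda_r)\one_{[1,s]}$, which gives (ii).

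For (iii), put $\hat b_i=\min\{ib_1,\inf_{r\geq1}(1+i/r)b_r\}$ for $i\geq0$. This sequence is concave and non-decreasing, and $b\leq\hat b\leq2b$ because $b_i\leq\lceil i/r\rceil b_r$. Let $u_i=\hat b_i-\hat b_{i-1}$. By (i), $\|\one_{[1,n]}u\|_E\leq4\Phi(b)$ for all $n$. By bounded completeness $u\in E$, and $K(u)=\hat b$. Finally, if $u=v+w$ with $v\in c_{00}$, then $b\leq\|v\|_{\ell_1}\one+K(w)$. Hence $\limsup_s\Phi_{[s,\infty)}(b)\leq\|w\|_E/2$, which can be made arbitrarily small.
\end{proof}

\subsection{The space $\X$}

\begin{defn}
For $x\in c_{00}$, $r,m,s\in\N$, and an interval $A$, let
\begin{align*}
\beta^m_r(x)&=\sup\Big\{\sum_{i=1}^dT_{\min I_i}(I_ix):\ d\leq r,\ m<I_1<\cdots<I_d\Big\},\\
V_A(x)&=\Phi_A\big(\beta^{\max A}(x)\big),\qquad\text{where }\beta^m(x)=(\beta^m_r(x))_r,\\
T_s(x)&=\max\Big\{\|x\|_\infty,\ \sup_{A\geq s}V_A(x)\Big\}.
\end{align*}
The space $\X$ is the completion of $c_{00}$ under $\|x\|=T_1(x)$.
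\end{defn}

This is an ordinary recursion. On vectors supported in $[1,n]$ we have $T_s=\|\cdot\|_\infty$ for $s\geq n$, and the formula for $T_s$ involves only $T_{s'}$ with $s'>s$. By downward induction on $s$, all these functions are lattice seminorms bounded by the $\ell_1$-norm. Hence the unit vectors form a normalized $1$-unconditional basis of $\X$.

\begin{rem}\label{basic}
The norms $T_s$ decrease with $s$. The numbers $\beta^m_r(x)$ decrease with $m$, and they are non-decreasing and subadditive in $r$. The value $V_A(x)$ depends only on the coordinates of $x$ beyond $\max A$. If $A$ is split into intervals $A'<A''$, then
\begin{equation}\label{split}
V_A\leq V_{A'}+V_{A''}.
\end{equation}
Since $V_{\{s\}}\leq\beta^s_s\leq sT_{s+1}$, it follows that $T_s\leq(1+s)T_{s+1}$. Thus all the norms $T_s$ are equivalent.
\end{rem}

The renormings will be built from the seminorms
\[G^s_r(x)=\sup\Big\{\sum_{i=1}^dV_{A_i}(x):\ d\leq r,\ s\leq A_1<\cdots<A_d\Big\}.\]
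We write $G^s(x)=(G^s_r(x))_r$.

\begin{lem}\label{two}
Let $x<y$ be in $c_{00}$, $p=\max\supp x$, and $m,t\in\N$.
\begin{itemize}
\item[(i)] If $t\geq\max\{m,p\}$, then
\[\beta^m(x+y)\geq\beta^m(x)\boxplus\beta^t(y)\quad\text{and}\quad G^m(x+y)\geq G^m(x)\boxplus G^t(y).\]
\item[(ii)] If $t\leq\min\supp y$, then $\beta^m(x+y)\leq\beta^m(x)\boxplus\beta^t(y)+T_m(x+y)\one$.
\item[(iii)] Let $\eta=\max\{V_A(y):m\leq A<p\}$, or $\eta=0$ if there is no such $A$. Then
\[\beta^m_r(x+y)\leq(\beta^m(x)\boxplus\beta^m(y))_r+r\eta\]
for all $r$, and the same holds with $G$ in place of $\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The intervals $I_i$ used for $x$ may be cut off at $p$, and the intervals $A_i$ with $\max A_i\geq p$ contribute nothing on $x$. The remaining intervals precede those used for $y$, so the two lists can be concatenated.

(ii) Let $m<I_1<\cdots<I_d$. The first interval that meets $\supp y$ contributes at most $T_m(x+y)$. The earlier ones see only $x$. The later ones lie beyond $t$ and see only $y$.

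(iii) Let $A\geq m$ and let $I$ be any interval. If $\max A\geq p$, then $V_A(I(x+y))=V_A(Iy)$. Otherwise $V_A(I(x+y))\leq V_A(Ix)+\eta$. This proves the claim for $G$. It also shows that
\[T_s(I(x+y))\leq\max\{T_s(Ix),T_s(Iy)\}+\eta\qquad(s\geq m).\]
The claim for $\beta$ follows by sorting the intervals $I_i$ according to which term attains this maximum.
\end{proof}

\section{Properties of the space $\X$}\label{propsec}

\subsection{The profile of a family}
A \emph{vanishing family} in $\X$ is a bounded family $\bx=(x_j)_{j\in D}$ of finitely supported vectors, together with an ultrafilter on $D$ along which $\min\supp x_j\to\infty$. Limits over $j$ are taken along this ultrafilter. For a continuous seminorm $p$ and $x_0\in c_{00}$ we write $p(x_0+\bx)=\lim_jp(x_0+x_j)$, and similarly $p(\bx)$. Such limits commute with finite maxima, and so with $\boxplus$.

The \emph{convolution} $\bx*\by$ is the vanishing family $(x_j+y_h)_{(j,h)}$ with the product ultrafilter, whose limits are $\lim_j\lim_h$. We use the same language in other spaces with a basis.

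\begin{rem}\label{reduction}
Let $(x_j)_j$ be a bounded sequence in a reflexive space with a basis, and let $x$ be its weak limit along a free ultrafilter. By a gliding hump argument there is a vanishing family $(y_j)_j$ with $\lim_j\|x_j-x-y_j\|=0$. Thus asymptotic models have the form $\|a_1\bx^1*\cdots*a_n\bx^n\|$. Also, a norm $N$ on such a space is $C$-asymptotically symmetric provided that
\[N(x_0+\bx^1*\cdots*\bx^n)\leq CN(x_0+\bx^{\pi(1)}*\cdots*\bx^{\pi(n)})\]
for all $x_0\in c_{00}$, all vanishing families, and all permutations $\pi$.
\end{rem}

\begin{defn}
The \emph{profile} $b(\bx)$ and the \emph{auxiliary profile} $g(\bx)$ of a vanishing family are the sequences
\[b_r(\bx)=\lim_{m\to\infty}\beta^m_r(\bx),\qquad g_r(\bx)=\lim_{s\to\infty}G^s_r(\bx).\]
\end{defn}

Both limits are decreasing. The profile is non-decreasing and subadditive, and $b_1(\bx)=\lim_sT_s(\bx)$. In Lemma \ref{two}(i) and (ii) take the limit over $j$ and then let $t\to\infty$. This gives, for $x_0\in c_{00}$,
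\begin{equation}\label{sandwich}
\beta^m(x_0)\boxplus b(\bx)\leq\beta^m(x_0+\bx)\leq\beta^m(x_0)\boxplus b(\bx)+T_m(x_0+\bx)\one.
\end{equation}

\begin{prop}\label{single}
Let $\bx$ be a vanishing family and $b=b(\bx)$.
\begin{itemize}
\item[(i)] $\Phi(b)\leq\|\bx\|\leq6\Phi(b)$, and $\Phi_{[s,\infty)}(b)\leq T_s(\bx)$ for all $s$.
\item[(ii)] Both $\Phi_{[s,\infty)}(b)$ and $\rho_s(\bx)=\sup_{A\geq s}V_A(\bx)$ tend to zero as $s\to\infty$.
\end{itemize}
\end{prop}

Note that the supremum in $\rho_s(\bx)$ is taken after the limit over $j$.

\begin{proof}
By \eqref{sandwich} with $x_0=0$ and Lemma \ref{phi}(ii), for $A\geq s$ we have
\begin{equation}\label{VA}
\Phi_A(b)\leq V_A(\bx)\leq\Phi_A(b)+\tfrac12\delta_s\|\bx\|.
\end{equation}
The first inequality yields $\Phi_{[s,\infty)}(b)\leq T_s(\bx)$, and in particular $\Phi(b)\leq\|\bx\|<\infty$. Now Lemma \ref{phi}(iii) and the second inequality yield (ii).

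By \eqref{split}, $\|x_j\|\leq\max_{A\subset[1,s)}V_A(x_j)+T_s(x_j)$ for $s\geq2$. The maximum is over a finite set, so \eqref{VA} gives $\|\bx\|\leq\Phi(b)+\|\bx\|/2+T_s(\bx)$. Letting $s\to\infty$, we obtain $\|\bx\|\leq2\Phi(b)+2b_1\leq6\Phi(b)$.
\end{proof}

\subsection{Arrays of sequences in $\X$}
Everything that follows rests on the next formula.

\begin{prop}\label{conv}
For vanishing families $\bx$ and $\by$,
\[b(\bx*\by)=b(\bx)\boxplus b(\by),\qquad g(\bx*\by)=g(\bx)\boxplus g(\by),\]
and $\|\bx*\by\|_\infty=\max\{\|\bx\|_\infty,\|\by\|_\infty\}$.
\end{prop}

\begin{proof}
Fix $m$ and $j$. Then $x_j<y_h$ for all $h$ in a set of the ultrafilter of $\by$, which already gives the last identity. For the pair $x_j<y_h$, the number $\eta$ of Lemma \ref{two}(iii) is a maximum over a finite set of intervals that does not depend on $h$. So its limit over $h$ is at most $\rho_m(\by)$. Parts (i) and (iii) of that lemma give
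\[(\beta^m(x_j)\boxplus b(\by))_r\leq\lim_h\beta^m_r(x_j+y_h)\leq(\beta^m(x_j)\boxplus\beta^m(\by))_r+r\rho_m(\by).\]
Take the limit over $j$, let $m\to\infty$, and use Proposition \ref{single}(ii). The proof for $g$ is the same, with $G$ in place of $\beta$.
\end{proof}

By Lemma \ref{phi}(iii) we can \emph{associate} with each vanishing family $\bx$ a vector $u\in E$ such that $K(u)/2\leq b(\bx)\leq K(u)$.

\begin{cor}\label{array}
If $u_i$ is associated with $\bx^i$ for $1\leq i\leq n$, then $w=\bigoplus_ia_iu_i$ is associated with $a_1\bx^1*\cdots*a_n\bx^n$, and
\[\tfrac14\|w\|_E\leq\|a_1\bx^1*\cdots*a_n\bx^n\|\leq3\|w\|_E.\]
In particular $u_i\neq0$ if $\|\bx^i\|\neq0$.
\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{conv} and $K(u\oplus v)=K(u)\boxplus K(v)$. The estimate follows from Proposition \ref{single}(i) and Lemma \ref{phi}(i).
\end{proof}

\begin{cor}
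The space $\X$ is reflexive and satisfies Theorem \ref{tD}(ii).
\end{cor}

\begin{proof}
Let $u\neq0$ be associated with a normalized block sequence, taken with a free ultrafilter. As the basis of $E$ is boundedly complete,
\[\|\one_{[1,n]}\otimes u\|_E\geq\|u\|_\infty\|\one_{[1,n]}\|_E\to\infty.\]
If $u=v+w$ with $v\in c_{00}$, then $\|\one_{[1,n]}\otimes u\|_E/n\leq\delta_n\|v\|_{\ell_1}+\|w\|_E$, so the left side tends to zero. By Corollary \ref{array}, no block sequence is equivalent to the basis of $c_0$ or $\ell_1$. Hence $\X$ is reflexive by James' theorem \cite[Theorem 1.c.12]{LT1}. Remark \ref{reduction} and Corollary \ref{array} now give Theorem \ref{tD}(ii).
\end{proof}

\subsection{Asymptotic symmetry}
Fix $k,J\in\N$ with $(k+1)\delta_J<1$ and put
\[N(x)=\max\{\|x\|_\infty,G^J_k(x)\},\qquad C_{k,J}=\frac{1+1/k}{1-(k+1)\delta_J}.\]
Since $T_J\leq N\leq kT_J$, this is an equivalent lattice norm on $\X$. Choosing first $k$ and then $J$ large makes $C_{k,J}$ as close to $1$ as we wish.

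For $x_0\in c_{00}$ and a vanishing family $\bx$, let $\Psi(x_0,\bx)$ be the maximum of $\|x_0\|_\infty$, $\|\bx\|_\infty$, and
\[\sup\Big\{\sum_{i=1}^l\Phi_{A_i}\big(\beta^{\max A_i}(x_0)\boxplus b(\bx)\big)+g_{k-l}(\bx):\ 0\leq l\leq k,\ J\leq A_1<\cdots<A_l\Big\}.\]

\begin{prop}\label{psi}
$\Psi(x_0,\bx)\leq N(x_0+\bx)\leq C_{k,J}\Psi(x_0,\bx)$.
\end{prop}

\begin{proof}
We may restrict attention to those $j$ with $x_0<x_j$. The supremum norm of $x_0+\bx$ is $\max\{\|x_0\|_\infty,\|\bx\|_\infty\}$. Given $J\leq A_1<\cdots<A_l$ and $t\geq J$ beyond all these intervals, we have
\[G^J_k(x_0+x_j)\geq\sum_{i=1}^lV_{A_i}(x_0+x_j)+G^t_{k-l}(x_j).\]
Taking the limit over $j$ and using \eqref{sandwich} proves the lower estimate.

For the upper estimate fix $s\geq\max\{J,\max\supp x_0\}$. Among any $k$ successive intervals, at most one contains both $s$ and $s+1$, and we split it using \eqref{split}. If this produces $k+1$ intervals, we discard the one with the smallest contribution, which keeps at least $k/(k+1)$ of the sum. The intervals beyond $s$ do not see $x_0$. Therefore
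\[G^J_k(x_0+x_j)\leq\Big(1+\frac1k\Big)\max\Big\{\sum_{i=1}^lV_{A_i}(x_0+x_j)+G^s_{k-l}(x_j)\Big\},\]
where the maximum is over the finitely many choices of $0\leq l\leq k$ and $A_1<\cdots<A_l$ in $[J,s]$. By \eqref{sandwich} and Lemma \ref{phi}(ii),
\[V_{A_i}(x_0+\bx)\leq\Phi_{A_i}\big(\beta^{\max A_i}(x_0)\boxplus b(\bx)\big)+\delta_JN(x_0+\bx).\]
Take the limit over $j$ and then let $s\to\infty$. We obtain
\[N(x_0+\bx)\leq(1+1/k)\big(\Psi(x_0,\bx)+k\delta_JN(x_0+\bx)\big),\]
which is the desired inequality.
\end{proof}

By Proposition \ref{conv}, $\Psi(x_0,\bx^1*\cdots*\bx^n)$ does not depend on the order of the factors. Proposition \ref{psi} and Remark \ref{reduction} therefore give Theorem \ref{tD}(i) in the following form.

\begin{cor}
The norm $N$ is $C_{k,J}$-asymptotically symmetric.
\end{cor}

\subsection{Sequences in $\X$}
The next result completes the proof of Theorem \ref{tD}.

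\begin{prop}
Every infinite dimensional subspace of $\X$ has a spreading model equivalent to the basis of $E$.
\end{prop}

\begin{proof}
By a standard perturbation it suffices to consider the span of a normalized block sequence $\bx$. Let $u$ be associated with $\bx$, and let $\bx^n$ be the $n$-fold convolution of $\bx$ divided by $\|\one_{[1,n]}\otimes u\|_E$. By Corollary \ref{array}, $\bx^n$ is associated with a norm-one vector $w_n\in E$, and $\|w_n\|_\infty\to0$. Hence $\|\bx^n\|\leq3$, $\Phi(b(\bx^n))\geq1/4$, and $\lim_nb_r(\bx^n)=0$ for each $r$. Proposition \ref{single}(i) and \eqref{sandwich} give, for all $s$ and $r$,
\[\liminf_nT_s(\bx^n)\geq1/4,\qquad\limsup_n\beta^1_r(\bx^n)\leq3.\]
Choose $y_1<y_2<\cdots$, with $y_n$ a member of $\bx^n$, so that $T_s(y_n)$ and $\beta^1_r(y_n)$ are within $1/n$ of $T_s(\bx^n)$ and $\beta^1_r(\bx^n)$ for $r,s\leq n$. Pass to a subsequence $\by$ that generates a spreading model after normalization. Then $1/4\leq b_r(\by)\leq3$ for all $r$. By Proposition \ref{conv}, the profile of $a_1\by*\cdots*a_n\by$ lies between $K(a)/4$ and $3K(a)$. By Proposition \ref{single}(i), its norm lies between $\|a\|_E/8$ and $9\|a\|_E$.
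\end{proof}

\begin{cor}\label{char}
For a boundedly complete symmetric basis $(e_i)_i$, the following are equivalent.
\begin{itemize}
\item[(a)] It is submultiplicative.
\item[(b)] It is, up to equivalence, the unique spreading model of a reflexive asymptotically symmetric space with an unconditional basis.
\item[(c)] It is, up to equivalence, the unique spreading model of some Banach space.
\end{itemize}
\end{cor}

\begin{proof}
Let $E$ be the closed span, renormed so that the basis is normalized and $1$-symmetric. Assume (a). If $E=\ell_1$, Tsirelson's space witnesses (b) (see \cite{JKO}). Otherwise $\X$ does, by Theorem \ref{tD}, because
\[\|u\|_\infty\|a\|_E\leq\|a\otimes u\|_E\leq C\|u\|_E\|a\|_E\qquad(u\in E,\ a\in c_{00}).\]
Clearly (b) implies (c).

Assume that $X$ witnesses (c). By \cite[Proposition 3.2]{AOST}, for any sequence of spreading models of $X$ there is a seminormalized weakly null sequence in $X$ whose spreading model $2^n$-dominates the $n$-th of them, for all $n$. It follows that, for some $M$, the basis $(e_i)_i$ $M$-dominates every spreading model of $X$. Indeed, otherwise we could choose the $n$-th model not to be $4^n$-dominated by $(e_i)_i$. Let $(x_j)_j$ generate a spreading model whose norm $|\cdot|$ satisfies $D^{-1}\|a\|_E\leq|a|\leq D\|a\|_E$. For $u=(u_1,\ldots,u_l)\neq0$, the vectors $y_j=\sum_iu_ix_{jl+i}$ are weakly null and $\|y_j\|\to|u|$. Their normalizations generate a spreading model with norm at least $D^{-2}\|a\otimes u\|_E/\|u\|_E$ at $a$. Thus $\|a\otimes u\|_E\leq MD^2\|a\|_E\|u\|_E$.
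\end{proof}

\section{A uniformly convex space}\label{ucsec}

\subsection{Interpolation with $\ell_2$}
A \emph{factorization} of $z\in c_{00}$ is a pair $(x,y)$ of non-negative vectors supported in $\supp z$ with $z^2\leq xy$ coordinatewise. If $(x,y)$ and $(x',y')$ are factorizations of $z$, then so are $(x\wedge x',y\vee y')$ and $(tx,y/t)$ for $t>0$. For a space $W$ with a normalized $1$-unconditional basis, let $\widehat W$ be the Calder\'on product $W^{1/2}\ell_2^{1/2}$ of \cite{C}. This is the completion of $c_{00}$ under
\[\|z\|_{\widehat W}=\inf\big\{(\|x\|_W\|y\|_2)^{1/2}:(x,y)\text{ is a factorization of }z\big\}.\]

It is well known that $\widehat W$ is $4/3$-convex and $4$-concave with constants one. Indeed, if $(x_i,y_i)$ factors $z_i$, scaled so that $\|x_i\|_W=\|y_i\|_2^2$, then by H\"older's inequality $(\sum x_i,(\sum y_i^2)^{1/2})$ factors $(\sum|z_i|^{4/3})^{3/4}$. And if $(x,y)$ factors $(\sum z_i^4)^{1/4}$, then $z_i^2=x\cdot(z_i^2/x)$ and $\sum\|z_i^2/x\|_2^2\leq\|y\|_2^2$. Consequently $\widehat W$ is uniformly convex \cite[Theorem 1.f.1]{LT2}.

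Let $Z_E=\widehat{\X}$, and let $\iii{\cdot}$ be the equivalent uniformly convex norm obtained by using $N$ on $\X$. A factorization of a vanishing family $\bz$ in $Z_E$ is a pair of families $(\bx,\by)$, bounded in $\X$ and in $\ell_2$ respectively, such that $(x_j,y_j)$ factors $z_j$ for every $j$.

\begin{prop}\label{gamma}
Let $z_0\in c_{00}$, let $\bz^1,\ldots,\bz^n$ be vanishing families in $Z_E$, and put $L=\iii{z_0+\bz^1*\cdots*\bz^n}$. Define
\[\Gamma=\inf\Psi(x_0,\bx^1*\cdots*\bx^n)\Big(\|y_0\|_2^2+\sum_{i=1}^n\|\by^i\|_2^2\Big)^{1/2},\]
the infimum being over all factorizations $(x_0,y_0)$ of $z_0$ and $(\bx^i,\by^i)$ of $\bz^i$. Then $\Gamma\leq L^2\leq C_{k,J}\Gamma$. In particular, $\iii{\cdot}$ is $C_{k,J}^{1/2}$-asymptotically symmetric.
\end{prop}

\begin{proof}
The last claim follows from the estimate, as $\Gamma$ does not depend on the order of the families. The inequality $L^2\leq C_{k,J}\Gamma$ follows from Proposition \ref{psi}. The difficulty in the other direction is that, in a good factorization of the sum, each block may depend on all the indices.

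Fix $\eta>0$ and factorizations $(\bar\bx^i,\bar\by^i)$ of $\bz^i$, scaled so that $\sum_i\|\bar\by^i\|_2\leq\eta$. For each $\mathbf j=(j_1,\ldots,j_n)$ such that $z_0,z^1_{j_1},\ldots,z^n_{j_n}$ are successive, choose a factorization $(x(\mathbf j),y(\mathbf j))$ of their sum $z(\mathbf j)$ with
\[N(x(\mathbf j))\leq1,\qquad\|y(\mathbf j)\|_2\leq\iii{z(\mathbf j)}^2+\eta.\]
Let $x_i(\mathbf j)$ and $y_i(\mathbf j)$, $0\leq i\leq n$, be the restrictions to the supports of the summands. The remaining tuples do not affect any limit, and for them we use $(\bar x^i_{j_i},\bar y^i_{j_i})$ and a fixed factorization of $z_0$.

We make two changes. First, for $i\geq1$ we replace $x_i(\mathbf j)$ by $x_i(\mathbf j)\wedge\bar x^i_{j_i}$ and $y_i(\mathbf j)$ by $y_i(\mathbf j)\vee\bar y^i_{j_i}$. After this, $\lim_{\mathbf j}N(x(\mathbf j))\leq1$ and $\lim_{\mathbf j}\|y(\mathbf j)\|_2\leq L^2+2\eta$. Second, for $i\geq0$ and fixed $j_1,\ldots,j_i$, the vectors $x_i(\mathbf j)$ and $y_i(\mathbf j)$ stay in a bounded subset of a finite dimensional space. We replace them by their iterated limits over $j_{i+1},\ldots,j_n$. This does not alter the two limits above.

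We now have a fixed factorization $(x_0,y_0)$ of $z_0$. We also have, for each $i\geq1$ and $\mathbf h=(j_1,\ldots,j_{i-1})$, a factorization $(\bx^{i,\mathbf h},\by^{i,\mathbf h})$ of $\bz^i$ with $\bx^{i,\mathbf h}\leq\bar\bx^i$. The vanishing family $\bx=(\sum_{i\geq1}x_i(\mathbf j))_{\mathbf j}$ satisfies $\Psi(x_0,\bx)\leq N(x_0+\bx)\leq1$. Let $b^i$, $g^i$, $c_i$, and $d_i$ be the coordinatewise limits over $\mathbf h$ of
\[b(\bx^{i,\mathbf h}),\quad g(\bx^{i,\mathbf h}),\quad\|\bx^{i,\mathbf h}\|_\infty,\quad\text{and}\quad\|\by^{i,\mathbf h}\|_2.\]
Apply Lemma \ref{two}(i) to split off the last block, take the limit over its index, and repeat. This gives
\[b(\bx)\geq b^1\boxplus\cdots\boxplus b^n,\qquad g(\bx)\geq g^1\boxplus\cdots\boxplus g^n.\]
Moreover, $\|\bx\|_\infty=\max_ic_i$ and $(\|y_0\|_2^2+\sum_id_i^2)^{1/2}\leq L^2+2\eta$.

Let $\bar b=b(\bar\bx^1*\cdots*\bar\bx^n)$. By Proposition \ref{single}(ii) there is $R\geq k$ with $\Phi_{(R,\infty)}(\bar b)\leq\eta$. For each $i$ choose one tuple $\mathbf h$ for which the first $R$ terms of the two profiles, and the two norms, are within $\eta/n$ of their limits. Call the resulting factorization $(\bx^i,\by^i)$, and put $\bx'=\bx^1*\cdots*\bx^n$. By Proposition \ref{conv}, for $r\leq R$,
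\[b_r(\bx')\leq b_r(\bx)+\eta,\quad g_r(\bx')\leq g_r(\bx)+\eta,\quad\|\bx'\|_\infty\leq\|\bx\|_\infty+\eta.\]
Also $b(\bx')\leq\bar b$. Thus $b(\bx')\leq b(\bx)+f$, where $f=\eta\one+\one_{(R,\infty)}\bar b$ is non-decreasing and $\Phi(f)\leq2\eta$. It follows that $\beta^m(x_0)\boxplus b(\bx')\leq\beta^m(x_0)\boxplus b(\bx)+f$ for all $m$, and so $\Psi(x_0,\bx')\leq1+(2k+1)\eta$. Therefore
\[\Gamma\leq(1+(2k+1)\eta)(L^2+3\eta),\]
and we let $\eta\to0$.
\end{proof}

\begin{prop}\label{zsm}
If the basis of $E$ is submultiplicative, then every spreading model of $Z_E$ is equivalent to the basis of $\widehat E$.
\end{prop}

\begin{proof}
Let $\bz$ be a vanishing family with $\iii{\bz}=1$, and fix a factorization $(\bar\bx,\bar\by)$ of it. Put $L(a)=\iii{a_1\bz*\cdots*a_n\bz}$. Below, implied constants do not depend on $n$ or $a$.

Let $u$ be associated with $\bar\bx$. If $(\xi,\zeta)$ factors $a$, then $(\xi_i\bar\bx,\zeta_i\bar\by)$ factors $a_i\bz$. By Corollary \ref{array},
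\[L(a)^2\lesssim\|\xi\otimes u\|_E\|\zeta\|_2\lesssim\|\xi\|_E\|\zeta\|_2.\]
Hence $L(a)\lesssim\|a\|_{\widehat E}$.

We claim that there is $c>0$ with $b_1(\bx)\|\by\|_2\geq c$ for every factorization $(\bx,\by)$ of $\bz$. If not, for each $\eta>0$ there is a factorization with $\|\by\|_2=1$ and $b_1(\bx)\leq\eta$. The factorization $(\bx\wedge\bar\bx,\by\vee\bar\by)$ shows that $N(\bx\wedge\bar\bx)\geq(1+\|\bar\by\|_2)^{-1}$. On the other hand, $b_r(\bx\wedge\bar\bx)\leq\min\{r\eta,b_r(\bar\bx)\}$, so for every $R$
\[\|\bx\wedge\bar\bx\|\leq6R\eta+6\Phi_{(R,\infty)}(b(\bar\bx)).\]
Choosing $R$ large and then $\eta$ small gives a contradiction.

Now let $(\bx^i,\by^i)$ factor $a_i\bz$, and set $\xi_i=b_1(\bx^i)$ and $\zeta_i=\|\by^i\|_2$. By the claim, $ca^2\leq\xi\zeta$. By Proposition \ref{conv}, $b(\bx^1*\cdots*\bx^n)\geq K(\xi)$. Propositions \ref{single} and \ref{psi} then give $\Psi(0,\bx^1*\cdots*\bx^n)\gtrsim\|\xi\|_E$. Since $\|\xi\|_E\|\zeta\|_2\geq c\|a\|_{\widehat E}^2$, Proposition \ref{gamma} yields $L(a)\gtrsim\|a\|_{\widehat E}$.
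\end{proof}

\subsection{A choice of $E$}
We use a variant of the symmetrizations of Davis \cite{D} and Altshuler \cite{A}. Let $W$ have a normalized, $1$-unconditional, boundedly complete basis, indexed by $n\geq0$. For $\alpha\in\{1,2\}$, let $E(W,\alpha)$ be the completion of $c_{00}$ under
\[\|u\|=\|\Theta_\alpha(u)\|_W,\qquad\Theta_\alpha(u)=\big((n+1)^\alpha2^{-n/2}K_{2^n}(u)\big)_{n\geq0}.\]
Its basis is $1$-symmetric. It is not the $\ell_1$ basis, since $\|\one_{[1,2^m]}\|=O(m^\alpha2^{m/2})$.

The basis is also boundedly complete. Indeed, if $\sup_m\|\one_{[1,m]}u\|<\infty$, then $u\in c_0$ and $\Theta_\alpha(u)\in W$. The sequences $\Theta_\alpha(\one_{(m,\infty)}u)$ are dominated by $\Theta_\alpha(u)$ and tend to zero coordinatewise, hence in $W$. So, after multiplying the norm by a constant, Theorem \ref{tD} applies to $E(W,\alpha)$.

\begin{lem}\label{flat}
Every seminormalized block sequence $(v_j)_j$ in $E(W,\alpha)$ with $\|v_j\|_\infty\to0$ has a subsequence equivalent to a block sequence of $W$. If $W$ contains no $\ell_p$ or $c_0$, then neither does $E(W,\alpha)$.
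\end{lem}

\begin{proof}
The sequences $\Theta_\alpha(v_j)$ tend to zero coordinatewise. Passing to a subsequence, we find successive finite restrictions $w_j$ of $\Theta_\alpha(v_j)$, bounded below in norm, with $\sum_j\|\Theta_\alpha(v_j)-w_j\|_W<\infty$. The coordinatewise inequalities
\[\sum_j|a_j|w_j\leq\Theta_\alpha\Big(\sum_ja_jv_j\Big)\leq\sum_j|a_j|\Theta_\alpha(v_j)\]
show that $(v_j)_j$ is equivalent to $(w_j)_j$. Since $E(W,\alpha)$ does not contain $c_0$, its norm is not equivalent to $\|\cdot\|_\infty$ on any block subspace. Hence every block subspace contains a sequence $(v_j)_j$ as above, and the second claim follows.
\end{proof}

From now on $Y$ is the variant of the space of \cite{OS1} constructed by Argyros, Kanellopoulos, and Tyros \cite{AKT}. Its norm satisfies
\[\|x\|_Y=\max\Big\{\|x\|_\infty,\ \Big(\sum_j\Big(\frac1{m_j}\sup_{I_1<\cdots<I_{n_j}}\sum_{i=1}^{n_j}\|I_ix\|_Y\Big)^2\Big)^{1/2}\Big\}\]
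for suitable integers with $n_j^a/m_j\to\infty$ for all $a>0$. Its basis is normalized, $1$-unconditional, and $1$-subsymmetric, so left and right shifts are contractions. The space $Y$ is reflexive, and no space generated by an iterated spreading model of $Y$ (a spreading model of a spreading model, and so on) contains $\ell_p$ or $c_0$ \cite[Corollary 69]{AKT}. In particular, neither does $Y$.

\begin{prop}\label{choice}
Let $E=E(Y,2)$. The basis of $E$ is submultiplicative, and $\widehat E$ contains no $\ell_p$ or $c_0$.
\end{prop}

\begin{proof}
The $2^n$ largest products $u^*_iv^*_l$ can be chosen among those with $il\leq2^n$. Grouping the indices $i$ dyadically gives
\[K_{2^n}(u\otimes v)\leq\sum_{i=0}^nK_{2^i}(u)K_{2^{n-i}}(v).\]
We have $(n+1)^2\leq4(\max\{i,n-i\}+1)^2$, and each term of $\Theta_2(u)$ is at most $\|u\|$. Writing $S$ for the right shift, we get
\[\Theta_2(u\otimes v)\leq4\sum_{i\geq0}(i+1)^{-2}\big(\|u\|S^i\Theta_2(v)+\|v\|S^i\Theta_2(u)\big).\]
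This proves submultiplicativity.

Next we show that $\widehat E=E(\widehat Y,1)$ with equivalent norms. If $(x,y)$ factors $z$, the Cauchy--Schwarz inequality gives $K_r(z)^2\leq K_r(x)K_r(y)$. Hence
\[\Theta_1(z)^2\leq\Theta_2(x)\cdot(2^{-n/2}K_{2^n}(y))_n.\]
Let $B_n=[2^n,2^{n+1})$. Since $K_{2^n}(y)\leq\sum_{i\leq n}2^{i/2}\|B_iy^*\|_2$, the last factor has $\ell_2$-norm at most a constant times $\|y\|_2$. Thus $\|\Theta_1(z)\|_{\widehat Y}\lesssim\|z\|_{\widehat E}$.

Conversely, let $z=z^*\in c_{00}$ and $\Theta_1(z)^2\leq\xi\zeta$ with $\xi,\zeta\geq0$. Put
\[x=\sum_n\xi_n(n+1)^{-2}2^{-n/2}\one_{B_n},\qquad y=\sum_n\zeta_n2^{-n/2}\one_{B_n}.\]
On $B_n$ we have $z\leq2^{-n}K_{2^n}(z)$, so $z^2\leq xy$. Moreover $\|y\|_2=\|\zeta\|_2$, and the $m$-th term of $\Theta_2(x)$ is at most $\sum_n(1+|m-n|)^22^{-|m-n|/2}\xi_n$. As shifts are contractions on $Y$, we get $\|\Theta_2(x)\|_Y\lesssim\|\xi\|_Y$. Restricting $x$ and $y$ to $\supp z$ shows that $\|z\|_{\widehat E}\lesssim\|\Theta_1(z)\|_{\widehat Y}$.

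By Lemma \ref{flat}, it remains to show that the uniformly convex space $\widehat Y$ has no normalized block sequence $(z_i)_i$ equivalent to the basis of $\ell_p$. Suppose it has one. By $4/3$-convexity, $p\geq4/3$. Let $(x,y)$ factor $z_1+\cdots+z_{n_j}$, with restrictions $x_i,y_i$ to $\supp z_i$. Then $\|x_i\|_Y\|y_i\|_2\geq1$, so by H\"older's inequality
\[\|x\|_Y\|y\|_2\geq\frac1{m_j}\Big(\sum_i\|x_i\|_Y\Big)\Big(\sum_i\|y_i\|_2^2\Big)^{1/2}\geq\frac{n_j^{3/2}}{m_j}.\]
Hence $p=4/3$. Now choose factorizations $(x_i,y_i)$ of $z_i$ with $\|x_i\|_Y\leq2$ and $\|y_i\|_2\leq1$. For $t_i\geq0$,
\[\Big(\sum_it_i\Big)^{3/2}\lesssim\Big\|\sum_it_i^{3/4}z_i\Big\|_{\widehat Y}^2\leq\Big\|\sum_it_ix_i\Big\|_Y\Big(\sum_it_i\Big)^{1/2}.\]
So $(x_i)_i$ is equivalent to the basis of $\ell_1$, which contradicts the reflexivity of $Y$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{tC}]
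Take $E=E(Y,2)$ and $Z=Z_E$. Given $\e>0$, choose $k$ and $J$ with $C_{k,J}\leq1+\e$. The norm $\iii{\cdot}$ is uniformly convex, and it is $(1+\e)$-asymptotically symmetric by Proposition \ref{gamma}. Part (ii) follows from Propositions \ref{zsm} and \ref{choice}.
\end{proof}

For the reflexive space $\X$ we can also control iterated spreading models.

\begin{prop}\label{iterated}
For $E=E(Y,2)$, the space $\X$ has a unique spreading model, and no space generated by an iterated spreading model of $\X$ contains $\ell_p$ or $c_0$.
\end{prop}

\begin{proof}
Uniqueness follows from Theorem \ref{tD}(ii) and submultiplicativity. Say that a space has property $P_0$ if it is reflexive and contains no $\ell_p$ or $c_0$. Say that it has $P_{l+1}$ if it has $P_0$ and the closed spans of all its spreading models have $P_l$. By induction these properties pass to subspaces, isomorphic copies, and direct sums, because a spreading model of a direct sum embeds into the direct sum of spreading models of the summands (one of which may be zero). Spreading models are unconditional, so by \cite{AKT} and James' theorem $Y$ has every $P_l$. It suffices to show that $E$ does too.

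The space $E$ has $P_0$ by Lemma \ref{flat} and James' theorem. Suppose that it has $P_l$, and let $(v_j)_j$ be a normalized block sequence in $E$ that generates a spreading model. Passing to a subsequence, $v_j^*$ converges coordinatewise to some $u$, and $u\in E$ by bounded completeness. Let $v'_j$ consist of the $r_j$ largest coordinates of $v_j$, where $r_j\to\infty$ so slowly that $\|(v'_j)^*-u\|_E\to0$. Then $(v'_j)_j$ generates the norm $\|a\otimes u\|_E$, and $v''_j=v_j-v'_j$ satisfies $\|v''_j\|_\infty\to0$. By Lemma \ref{flat}, a subsequence of $(v''_j)_j$ is norm null or equivalent to a block sequence of $Y$. By unconditionality, the spreading model of $(v_j)_j$ embeds into $E\oplus F$, where $F$ is zero or is spanned by a spreading model of $Y$. Hence $E$ has $P_{l+1}$.
\end{proof}

We have not proved the analogue of Proposition \ref{iterated} for $Z$. Also, Corollary \ref{char} relies on bounded completeness, through Lemma \ref{phi}(iii), and on symmetry. This leaves the following question.

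\begin{problem}
Among subsymmetric bases that are not symmetric, or whose span contains $c_0$, which ones occur as the unique spreading model of a reflexive space?
\end{problem}

\end{document}
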